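\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}

\title{Massively Parallel Approximate Shortest Paths\\ in Log-Diameter Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that distances in a weighted undirected graph can be approximated in $O(\log D+\log\log_{m/n} n)$ rounds of the Massively Parallel Computation (MPC) model, with strongly sublinear local memory and linear total memory. Here $D$ bounds the number of edges that a shortest path needs, so in an unweighted graph it is the diameter. The algorithm is deterministic. Its approximation factor is $O(\log^5_{m/n} n)$, which is constant when $m\ge n^{1+\Omega(1)}$.

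This round complexity was known for connectivity, by Behnezhad, Dhulipala, Esfandiari, {\L}\k{a}cki, and Mirrokni (FOCS 2019), and it is conditionally optimal for $D\ge\log^{1+\Omega(1)}n$. For distances, earlier algorithms with comparable memory either took $D$ rounds, or took $\poly(\log n)$ rounds, or estimated the diameter only as $D^{O(\log\log_{m/n} n)}$.

If the total memory is larger by a factor $n^\rho$, for any constant $\rho>0$, we obtain $(1+\eps)$-approximate single-source shortest paths in $O(\log D)$ rounds. This becomes $O(1)$ rounds in the adaptive MPC model, which answers a question of Behnezhad et al.\ (VLDB 2020). It becomes $O(\log\log n)$ rounds when one machine has near-linear memory, and there we improve both the time and the stretch of the recent oracle of Chang and Quek (2026).

The main ingredient is a way to build all layers of a distance emulator at the same time, so that the stretch depends on the number of layers and not on the number of rounds.
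\end{abstract}

\tableofcontents

\section{Introduction}

In the \emph{Single-Source Shortest Paths (SSSP)} problem, we are given a graph with $n$ nodes and $m$ edges, and we want the distance from a source to every node. We study this problem in the Massively Parallel Computation (MPC) model~\cite{KSV10}, where the edges are spread over many machines that communicate in synchronous rounds. Our focus is the \emph{sublinear} regime, in which each machine stores $n^\gamma$ words for a constant $\gamma<1$. The goal is to use few rounds while keeping the total memory close to the input size.

In this regime, telling one cycle from two is conjectured to take $\Omega(\log n)$ rounds. The hard instances have very long shortest paths. It is therefore natural to measure the round complexity by the \emph{hop diameter} $D$: the least number such that every connected pair of nodes has a shortest path with at most $D$ edges.

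\subsection{Prior Work}

For connectivity, this approach has been very successful. Andoni, Song, Stein, Wang, and Zhong~\cite{ASSWZ18} find connected components in $O(\log D\cdot\log\log_{m/n}n)$ rounds with linear total memory. Behnezhad et al.~\cite{BDELM19} improved the bound to $O(\log D+\log\log_{m/n}n)$. They also showed that, under the one-versus-two-cycles conjecture, $\Omega(\log D)$ rounds are necessary for $D\ge\log^{1+\Omega(1)}n$. Coy and Czumaj~\cite{CC22} made the algorithm deterministic.

These algorithms contract the graph repeatedly and retain little information about distances. The diameter estimate of~\cite{ASSWZ18}, for example, is only guaranteed to lie between $D$ and $D^{O(\log\log_{m/n}n)}$. The algorithms with good approximation factors are much more expensive. Bellman--Ford takes $D$ rounds. Repeated squaring of the distance matrix takes $O(\log D)$ rounds, but needs at least $n^2$ total memory. The approximation algorithms of Dinitz and Nazari~\cite{DN19} and of Andoni, Stein, and Zhong~\cite{ASZ20} take $\poly(\log n)$ rounds. Spanners can be built in $\poly(\log\log n)$ rounds~\cite{BDGMN21}, but a spanner does not fit on one machine, so its distances still have to be computed.

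\begin{question}\label{q:main}
Can distances be approximated in $O(\log D+\log\log_{m/n}n)$ rounds of sublinear MPC with linear total memory?
\end{question}

Two stronger variants of the model avoid the cycle barrier altogether. In \emph{adaptive} MPC (AMPC)~\cite{BDELSM19}, machines can read a shared table adaptively within a round. Connectivity, minimum spanning forest, and matching have constant-round algorithms there, and Behnezhad et al.~\cite[Section~7]{BDELMS20} asked whether the model also helps with distance problems on graphs.

In \emph{heterogeneous} MPC~\cite{FHO22}, one additional machine has $\tilde O(n)$ memory. Dory and Matar~\cite{DM24} gave $\poly(\log\log n)$-round distance algorithms for unweighted graphs in this model. For weighted graphs, Chang and Quek~\cite{CQ26} build an $O(1/\gamma^2)$-approximate SSSP oracle in $O(\log^2\log n)$ rounds with total memory $\tilde O(m+n^{1+\gamma})$. They asked whether more total memory would allow a faster algorithm.

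\begin{question}\label{q:variants}
Can distances in weighted graphs be approximated in $O(1)$ rounds of AMPC, and in $o(\log^2\log n)$ rounds of heterogeneous MPC?
\end{question}

\subsection{Our Contribution}

We answer both questions affirmatively. We write $d_G^{(h)}(u,v)$ for the least weight of a $u$--$v$ path in $G$ with at most $h$ edges. Our main result builds a sparse graph in which very few hops suffice.

\begin{theorem}[Low-hop emulators]\label{thm:main}
Let $G$ be a weighted undirected graph, let $2\le k\le\log n$, and let $2\le h\le\poly(n)$. In $O(\log h+\log k)$ rounds of sublinear MPC with total memory $O(m+n^{1+1/k})$, we can deterministically compute a weighted graph $H$ on the same nodes, with $O(n^{1+1/k})$ edges, such that
\[
d_G(u,v)\le d_H^{(\beta)}(u,v)\le O(k^5)\cdot d_G^{(h)}(u,v)
\]
for all nodes $u$ and $v$, where $\beta\in O(\log k)$.
\end{theorem}

Emulators with polylogarithmic stretch and $O(\log\log n)$ hops were introduced in~\cite{ASZ20}, where they are built in polylogarithmic parallel time. What is new in Theorem~\ref{thm:main} is the round complexity, together with the linear memory bound. Below, $\log_{m/n}n$ stands for $\max\{2,\log n/\log(2+m/n)\}$.

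\begin{corollary}[SSSP with linear memory]\label{cor:sssp}
An $O(\log^5_{m/n}n)$-approximation of SSSP can be computed deterministically in $O(\log D+\log\log_{m/n}n)$ rounds of sublinear MPC with total memory $O(m+n)$. The same holds for the diameter of a connected graph. In weighted graphs, $D$ is an upper bound on the hop diameter that is given to the algorithm. In unweighted graphs, no bound needs to be given.
\end{corollary}

Running any finite approximation of SSSP from all sources in parallel identifies the connected components, with polynomially many machines. Hence, by the conditional lower bound of~\cite{BDELM19}, this round complexity is optimal for $D\ge\log^{1+\Omega(1)}n$.

With more total memory, the approximation factor drops to $1+\eps$.

\begin{theorem}[Near-exact SSSP]\label{thm:eps}
Let $\eps,\rho\in(0,1]$ be constants. With total memory $O((m+n)n^\rho)$, a weighted undirected graph can be preprocessed so that a $(1+\eps)$-approximation of SSSP from any given source takes $O(1)$ rounds. The preprocessing takes
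\begin{itemize}
\item $O(\log D)$ rounds in sublinear MPC, given an upper bound $D\ge2$ on the hop diameter;
\item $O(1)$ rounds in AMPC;
\item $O(\log\log n)$ rounds in heterogeneous MPC.
\end{itemize}
The first two algorithms are deterministic. The third succeeds with high probability (w.h.p.), that is, with probability $1-1/\poly(n)$.
\end{theorem}

\begin{corollary}[Heterogeneous SSSP oracles]\label{cor:het}
In heterogeneous MPC with total memory $\tilde O(m+n^{1+\gamma})$, an $O(1/\gamma)$-approximate SSSP oracle with $O(1)$-round queries can be built w.h.p.\ in $O(\log\log n)$ rounds.
\end{corollary}

So the $O(\log^2\log n)$ bound of~\cite{CQ26} can be beaten with no extra memory, and with a better stretch.

\section{Preliminaries}

\paragraph{The models.}
In sublinear MPC, every machine has $S\in\Theta(n^\gamma)$ words of $O(\log n)$ bits, and sends and receives at most $S$ words per round. Sorting and prefix sums take $O(1)$ deterministic rounds with linear total memory~\cite{GSZ11}. So we can also, in $O(1)$ rounds, group records by a key, keep the smallest records of each group, and join two tables, provided that the output fits in the total memory. We use these operations without further comment.

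In AMPC, a machine may additionally make $O(S)$ adaptive reads per round from a table written in the previous round. In heterogeneous MPC, one additional machine stores, sends, and receives $\tilde O(n)$ words. Both models can simulate sublinear MPC.

Hidden constants may depend on $\gamma$, $\eps$, and $\rho$, except in the stretch $O(1/\gamma)$. We assume that $n$ is larger than a suitable constant. Logarithms are to base two.

\subsection{Graph Terminology}

The input graph $G=(V,E)$ is undirected, and its weights are polynomially bounded positive integers. An \emph{$\alpha$-approximation} of a distance $d$ is a value in $[d,\alpha d]$. An \emph{arc} $(x,y,w)$ is a directed edge from $x$ to $y$ of weight $w$. Every edge or arc that we create has the weight of some walk in $G$ between its endpoints. Thus distances are never underestimated, and we only need to prove upper bounds.

\paragraph{Lists.}
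A \emph{list} of capacity $b$ at a node $x$ has at most $b$ entries $(y,w)$ with distinct nodes $y$. Each entry represents an arc $(x,y,w)$. The list is \emph{full} if it has $b$ entries. To \emph{select} a list from a collection of candidate entries, we keep the lightest candidate for each $y$, and then keep the $b$ lightest of these, breaking ties by identifier. When we treat entries as undirected edges, we drop loops.

A list \emph{covers} $(y,w)$ if it has an entry $(y,w')$ with $w'\le w$, or if it is full and all its weights are at most $w$. A list at $x$ covers a walk from $x$ to $y$ of weight $w$ if it covers $(y,w)$. Two facts follow directly from the definitions.
\begin{description}
\item[(L1)] A selected list covers each of its candidates.
\item[(L2)] If a list of capacity $b$ covers $b$ pairs with distinct nodes and weights at most $w$, then it is full and all its weights are at most $w$.
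\end{description}

\subsection{Useful Tools}

The first tool is truncated exploration, as used for example in~\cite{CDKL21}.

\begin{lemma}[Computing lists]\label{lem:lists}
Let $F$ be a positively weighted directed graph with $N$ nodes and $m_F$ arcs. We can deterministically compute a list of capacity $b$ at every node, whose entries are weights of walks in $F$, with either of the following guarantees.
\begin{enumerate}
\item[(a)] Each list covers all walks from its node with at most $h$ arcs. For $h\ge 2$, this takes $O(\log h)$ rounds and $O(m_F+Nb^2)$ memory.
\item[(b)] For a given set $A$, each list contains only nodes of $A$, and it covers all walks from its node to $A$ with at most $B$ arcs. This takes $O(B)$ rounds and $O((m_F+N)b)$ memory.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), select $L_0(x)$ from $(x,0)$ and the arcs leaving $x$. Select $L_{t+1}(x)$ from the pairs $(y,w+w')$ with $(z,w)\in L_t(x)$ and $(y,w')\in L_t(z)$. These candidates include all of $L_t(x)$.

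We show by induction that $L_t$ covers all walks with at most $2^t$ arcs. The case $t=0$ is (L1). For the step, split a walk from $x$ to $y$ at a node $z$ into two parts with at most $2^t$ arcs each, of weights $w_1$ and $w_2$. If $L_t(x)$ is full with weights at most $w_1$, then so is $L_{t+1}(x)$. Otherwise $L_t(x)$ contains $z$ with weight at most $w_1$. Since $L_t(z)$ covers $(y,w_2)$, the candidates of weight at most $w_1+w_2$ then include either $y$ or $b$ distinct nodes. Now (L1) and (L2) apply.

For (b), start with $\{(x,0)\}$ at each $x\in A$ and empty lists elsewhere. Repeat $B$ times: select the new list of $x$ from its old list and the pairs $(y,w+w')$, where $(x,z,w)$ is an arc and $(y,w')$ is in the old list of $z$. The same induction works, splitting a walk after its first arc.
\end{proof}

The second tool uses the method of conditional expectations, in the standard distributed form of~\cite{CPS20}.

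\begin{lemma}[Hitting sets]\label{lem:hit}
There is a constant $C\ge 1$ with the following property. Suppose we are given at most $N$ sets of size $b$ over a universe of at most $N\le n$ nodes, where $2\le b\le\lceil n^{\gamma/2}\rceil$. Then a set of at most $CN/b^{0.99}$ nodes that meets all of them can be computed deterministically in $O(1)$ rounds with $O(Nb+n)$ memory.
\end{lemma}

\begin{proof}
Let $p$ be the power of two in $[b^{-0.99},2b^{-0.99})$. Sample each node with probability $p$, $200$-wise independently, from a seed of $O(\log n)$ bits. The number $X$ of sampled nodes in a given set has mean $\mu\ge b^{0.01}\ge 1$. The moment bound $\mathbb E[(X-\mu)^{200}]\in O(\mu^{100})$ of~\cite{BR94} gives $\Pr[X=0]\in O(\mu^{-100})\subseteq O(1/b)$. Add one node from every missed set. The number of sampled nodes plus the number of missed sets has expectation $O(N/b^{0.99})$.

This quantity is a sum of terms, each depending on one node or one set, and each set fits on a machine. We fix $\lfloor(\gamma/2)\log n\rfloor$ seed bits at a time. For every value of these bits, each machine computes the conditional expectation of its terms. The results are added along a tree of constant depth, and we keep a value with the smallest sum. The seed is fixed after $O(1)$ such steps.
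\end{proof}

The last two tools are needed only in the heterogeneous model. A \emph{$t$-spanner} is a subgraph that preserves all distances within a factor $t$.

\begin{lemma}[\cite{DFKL21,FHO22}]\label{lem:spanner}
For an integer $1\le t\le\log n$, an $O(t)$-spanner with $\tilde O(n^{1+1/t})$ edges of a weighted undirected graph can be computed w.h.p.\ in $O(1)$ rounds of heterogeneous MPC with total memory $\tilde O(m+n)$.
\end{lemma}

\begin{lemma}[\cite{TZ05}]\label{lem:tz}
For every weighted undirected graph $F$ with at most $n$ nodes, there is a graph $Z$ on the same nodes, with $\tilde O(n)$ edges weighted by $d_F$, such that $d_Z^{(2)}(u,v)\le O(\log n)\cdot d_F(u,v)$ for all $u$ and $v$. It can be computed w.h.p.\ in polynomial time and near-linear space.
\end{lemma}

The graph $Z$ joins every node to its pivots and its bunch in the Thorup--Zwick oracle with $\log n$ levels.

\section{Technical Overview}

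\subsection{Emulators With Linear Memory}

Suppose that we can afford $s$ words per node. Every node can then find roughly its $\sqrt s$ nearest nodes. A hitting set of these lists is smaller than the node set by a factor of roughly $\sqrt s$, and we can move the graph onto the hitting set at a constant loss in stretch. This is the \emph{subemulator} of~\cite{ASZ20}. The skeleton graph of~\cite{BCCDL24} is a closely related construction. The budget per node is now roughly $s^{3/2}$, so after $O(\log k)$ such \emph{layers} no node is left.

Finding the nearest nodes takes up to $O(\log h)$ rounds in each layer. Building the layers one after another therefore takes $O(\log h\cdot\log k)$ rounds. For connectivity, \cite{BDELM19} replaced this product by a sum by letting different parts of the graph advance at the same time. With distances, there is an obstacle. A layer must now pass edges upward while its own lists are still inaccurate, and the representative of a node in the next layer may change in every round. Losing a constant factor at each change would give stretch $\poly(h)$.

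We avoid this loss with two rules.
\begin{enumerate}
\item An arc that is too heavy to stay in a list is moved to the next layer. It pays for the detour itself, at a factor of at most $7$.
\item A node remembers every representative, or \emph{pivot}, that it has ever had. Each list entry is passed upward for every choice of pivots at its two ends. A walk that has already paid for its pivots can therefore move up for free.
\end{enumerate}
As a result, each unit of weight pays the factor $7$ at most once per layer, however long the process runs. A potential function on one fixed walk, in the spirit of~\cite{BDELM19}, shows that $O(\log h+\log k)$ iterations suffice.

Remembering all pivots requires a budget per node that is polynomial in the number of iterations. The first few layers do not have that budget. Their lists are tiny, however, so we can afford to build those layers one after another.

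\paragraph{Parameters.}
Let $C$ be the constant of Lemma~\ref{lem:hit}, let $C_0$ be a sufficiently large constant, and let $M=C_0n^{1+1/k}$. Define
\[
s_0=M/n,\qquad b_i=\left\lceil\min\{s_i^{0.49},\,n^{\gamma/2}\}\right\rceil,\qquad s_{i+1}=s_i\,b_i^{0.98},\qquad n_i=M/s_i .
\]
Layer $i$ will have at most $n_i$ nodes and lists of capacity $b_i$. Our choice of $C_0$ ensures $b_0\ge (2C)^{100}$. Let $L$ be the first index with $n_L<1$. As long as $s_i^{0.49}\le n^{\gamma/2}$, we have $s_{i+1}\ge s_i^{1.48}$, and after that $O(1/\gamma)$ further steps suffice. Since $\log s_0\ge(\log n)/k$, we get
\begin{equation}\label{eq:L}
L\le\log_{1.48}k+O(1).
\end{equation}
The number of iterations is
\[
T=\left\lceil18\ln\left(3h\cdot144^L\right)\right\rceil\in O(\log h+\log k)\subseteq O(\log n).
\]
Finally, let $q$ be the first index with $b_q\ge(CT)^{100}$. Since $T\in O(\log n)$ and $n$ is large, we have $q<L$.

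\paragraph{Building blocks.}
The layers below $q$ are handled by the following lemma, proved in Section~\ref{sec:low}.

\begin{lemma}[One layer at a time]\label{lem:low}
Let $G_i$ be an undirected graph with at most $n_i$ nodes and $m_i$ edges. In $O(\log b_i)$ rounds with $O(m_i+M)$ memory, we can compute a set $H_i$ of at most $n_ib_i$ edges and an undirected graph $G_{i+1}$ with at most $n_{i+1}$ nodes and at most $m_i+n_ib_i$ edges, such that the following holds. For every walk in $G_i$ with $h'$ edges and weight $\ell$, its endpoints are joined by a walk of weight at most $11\ell$ that consists of at most three edges of $H_i$ and at most one contiguous walk in $G_{i+1}$ with at most $2h'$ edges.
\end{lemma}

The remaining layers are handled by our main lemma, proved in Section~\ref{sec:pipe}.

\begin{lemma}[All layers at once]\label{lem:pipe}
Let $G_q$ be an undirected graph with at most $n_q$ nodes and $m_q$ edges. In $O(T)$ rounds with $O(m_q+M)$ memory, we can compute a set $H^*$ of $O(M)$ edges such that the following holds. For every walk in $G_q$ with at most $2^qh$ edges and weight $\ell$, its endpoints are joined in $H^*$ by a walk with at most $4(L-q)$ edges and weight at most $7^{L-q}\ell$.
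\end{lemma}

\subsection{Near-Exact Distances}

With an extra factor $n^\rho$ in memory, every node can keep a list of nearby nodes from each layer, and a constant number of layers suffices. We can then visit a pivot only once in every group of $\Theta(1/\eps)$ segments of a path, at the segment where the visit is cheapest. In Section~\ref{sec:hopset}, this reduces $(1+\eps)$-approximate SSSP to $O(1)$ computations of lists. All distance scales are handled together.

It remains to compute the lists in each model, which we do in Section~\ref{sec:models}. In the heterogeneous model we follow~\cite{CQ26} in using the $k$-nearest hopsets of Bui, Chandra, Chang, Dory, and Leitersdorf~\cite{BCCDL24}, which turn approximate lists into exact ones. The approximate lists cost $O(\log^2\log n)$ rounds in~\cite{CQ26}. We obtain them in $O(1)$ rounds, by having the large machine hand out a two-hop emulator.

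\section{Building One Layer at a Time}\label{sec:low}

In this section, we prove Lemma~\ref{lem:low}. The construction and its analysis follow the subemulator of~\cite{ASZ20}.

\subsection{Algorithm Description}

\begin{enumerate}
\item Apply Lemma~\ref{lem:lists}(a) to $G_i$ with capacity $b_i$ and hop bound $b_i$. Let $H_i$ consist of the entries of the resulting lists $L(x)$.
\item Compute a hitting set $A$ of the full lists. If $L(x)$ contains a node of $A$, let $(p(x),r(x))$ be its lightest such entry.
\item The node set of $G_{i+1}$ is $A$. For every edge $\{x,y\}$ of $G_i$ or $H_i$, of weight $w$, for which $p(x)$ and $p(y)$ exist and differ, add the edge $\{p(x),p(y)\}$ with weight $r(x)+w+r(y)$.
\end{enumerate}

The bounds on rounds and memory follow from Lemmas~\ref{lem:lists} and~\ref{lem:hit}, since $n_ib_i^2\in O(M)$. Moreover, $|A|\le Cn_ib_i^{-0.99}\le n_ib_i^{-0.98}=n_{i+1}$.

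\subsection{Correctness}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
First, $L(x)$ covers \emph{every} walk from $x$ in $G_i$. It is enough to check this for a shortest path. If the path has at most $b_i$ edges, this is Lemma~\ref{lem:lists}(a). Otherwise, apply (L2) to its first $b_i$ prefixes.

Now take a walk from $u$ to $v$ with $h'$ edges and weight $\ell$. Set $x_0=u$. Given $x_j$, let $x_{j+1}$ be the first later node $z$ on the walk for which $L(x_j)$ has no entry $(z,w)$ with $w$ at most the weight of the walk from $x_j$ to $z$. Let $y_j$ be the node just before $x_{j+1}$, and let $\ell_j$ be the weight of the walk from $x_j$ to $x_{j+1}$. The sequence stops at some $x_J$ with $J\le h'$. Then $L(x_J)$ contains $v$, with weight at most that of the rest of the walk. If $J=0$, this one entry is the required walk.

Suppose that $J\ge1$, and let $j<J$. The list $L(x_j)$ covers $(x_{j+1},\ell_j)$, so by the choice of $x_{j+1}$ it is full with weights at most $\ell_j$. Hence $r(x_j)\le\ell_j$. Both $y_j$ and $x_{j+1}$ have a walk of weight at most $2\ell_j$ to $p(x_j)\in A$, and their lists cover these walks. Either way of covering gives an entry in $A$ of weight at most $2\ell_j$. Thus $r(y_j)\le2\ell_j$ and $r(x_{j+1})\le2\ell_j$.

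Consider the walk
\[
u,\ p(x_0),\ p(y_0),\ p(x_1),\ \dots,\ p(y_{J-1}),\ p(x_J),\ x_J,\ v,
\]
with consecutive repetitions removed. Its part from $p(x_0)$ to $p(x_J)$ lies in $G_{i+1}$ and has at most $2h'$ edges. The other edges, at most three, are in $H_i$. Its weight is at most
\[
\ell+2\sum_{j<J}r(x_j)+2\sum_{j<J}r(y_j)+2r(x_J)\le\ell+2\ell+4\ell+4\ell=11\ell.\qedhere
\]
\end{proof}

\section{Building All Layers at Once}\label{sec:pipe}

In this section, we prove Lemma~\ref{lem:pipe}.

\subsection{Algorithm Description}

Each layer $i$ with $q\le i<L$ maintains the following data.
\begin{itemize}
\item A growing node set $A_i$. Initially, $A_q$ is the node set of $G_q$, and $A_{q+1},\dots,A_L$ are empty.
\item A list $L_i(x)$ of capacity $b_i$ for each $x\in A_i$. It is $\{(x,0)\}$ when $x$ joins $A_i$.
\item A growing set $P_i(x)$ of \emph{pivots} for each $x\in A_i$, initially empty. A pivot is a pair $(p,r)$, where $p\in A_{i+1}$ and $r$ is the weight of a walk between $x$ and $p$.
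\item An \emph{inbox} $Q_i$ of arcs on $A_i$, in which loops and parallel arcs are allowed. Initially, $Q_q$ holds both orientations of every edge of $G_q$, and the other inboxes are empty.
\end{itemize}

We run $T$ iterations. In each iteration, all layers perform the following steps in parallel. ``Old'' refers to the state at the start of the iteration. Nodes added to $A_{i+1}$ take part from the next iteration on, and the arcs sent to layer $i+1$ form its next inbox.

\begin{enumerate}
\item\label{st:cand} The \emph{candidates} are the arcs of $Q_i$, together with the arcs $(x,z,w+w')$ for all old entries $(y,w)\in L_i(x)$ and $(z,w')\in L_i(y)$. Each $x$ selects its new list from the candidates leaving $x$.
\item\label{st:hit} Compute a hitting set of the full new lists, and add it to $A_{i+1}$. Each $x$ with a full new list chooses an entry $(p(x),r(x))$ with $p(x)$ in the hitting set, and adds it to $P_i(x)$.
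\item\label{st:rej} A candidate $(x,y,w)$ is \emph{rejected} if $y$ is not in the new list of $x$. Each node $y$ that is the head of a rejected candidate takes the one that minimizes $r(x)+w$, sets $(p'(y),r'(y))=(p(x),r(x)+w)$, and adds this pair to $P_i(y)$. For every rejected candidate $(x,y,w)$, send the arc
\[
\bigl(p(x),\ p'(y),\ r(x)+w+r'(y)\bigr)
\]
to layer $i+1$.
\item\label{st:val} For every old entry $(y,w)\in L_i(x)$ and all old pivots $(p,r)\in P_i(x)$ and $(p',r')\in P_i(y)$, send the arc $(p,p',r+w+r')$ to layer $i+1$.
\end{enumerate}

The output $H^*$ consists of all list entries and all pivots that ever appear, as undirected edges.

The entry $(x,0)$ never leaves $L_i(x)$, since arcs between distinct nodes have positive weight. In particular, every old entry is a candidate. If a candidate $(x,y,w)$ is rejected, then by (L1) the new list of $x$ is full with weights at most $w$. So Step~\ref{st:rej} is well defined, and
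\begin{equation}\label{eq:rej}
r(x)\le w\qquad\text{and}\qquad r'(y)\le2w.
\end{equation}

\subsection{Complexity}

\begin{claim}\label{clm:complexity}
At all times $|A_i|\le n_i$ for $q\le i\le L$. The algorithm takes $O(T)$ rounds and $O(m_q+M)$ memory, and $|H^*|\in O(M)$.
\end{claim}

\begin{proof}
The set $A_{i+1}$ is a union of $T$ hitting sets, and $b_i^{0.01}\ge CT$ for $i\ge q$. By induction on $i$,
\[
|A_{i+1}|\le T\cdot Cn_ib_i^{-0.99}\le n_ib_i^{-0.98}=n_{i+1}.
\]
In particular, $A_L$ stays empty. So layer $L-1$ never has a full list or a pivot, and it sends nothing.

An arc of an inbox is either discarded or replaced by one arc in the next inbox. It therefore suffices to count the $2m_q$ initial arcs and the arcs formed from lists in Steps~\ref{st:cand} and~\ref{st:val}. A node has at most $2T$ pivots in a layer. Over all iterations, layer $i$ forms at most
\[
T\,n_i\left(b_i^2+4T^2b_i\right)\le5T\,n_ib_i^2\le20T\,Ms_i^{-0.02}\le20Ms_i^{-0.01}
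\]
such arcs. Here we used $T^{100}\le b_i\le 2s_i^{0.49}\le s_i$. The values $s_i$ grow at least geometrically, so the sum over all layers is $O(M)$. The same quantity bounds the number of list entries and pivots that ever appear.

An iteration consists of $O(1)$ sorts and joins, and one hitting-set computation per layer, all run in parallel. For the hitting sets, we give each layer $O(n_ib_i+S)$ memory, which is all that the proof of Lemma~\ref{lem:hit} uses. So an iteration takes $O(1)$ rounds. It multiplies the largest weight by at most a constant, so all weights have $O(\log n)$ bits.
\end{proof}

\subsection{Correctness}

Fix a walk in $G_q$ from $u$ to $v$ with at most $2^qh$ edges and weight $\ell$. We follow this walk through the execution and rewrite it in every iteration. The rewriting is only a part of the analysis.

\paragraph{Routes.}
A \emph{position} is a pair $(x,i)$ with $x\in A_i$. A \emph{route} is a sequence of positions, possibly with repetitions, in which consecutive positions are joined by one of three kinds of weighted \emph{steps}:
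\begin{itemize}
\item a \emph{list step} from $(x,i)$ to $(y,i)$, given by a current entry of $L_i(x)$;
\item an \emph{inbox step} from $(x,i)$ to $(y,i)$, given by a current arc of $Q_i$;
\item a \emph{vertical step} between $(x,i)$ and $(p,i+1)$, in either direction, given by a pivot in $P_i(x)$.
\end{itemize}
We require that the first and last positions lie in the same layer, called the \emph{base}, and that no position lies below the base. Initially, the route is the given walk, made of inbox steps in layer $q$.

A \emph{block} is a maximal sequence of consecutive positions in one layer. A block is \emph{short} if it has at most two positions and no inbox step. It is a \emph{valley} if it is both preceded and followed by a position in the layer above. It is \emph{idle} if it is short and is not a valley.

\paragraph{Trimming.}
Every block in the base, other than the first and the last block of the route, is a valley. Suppose that all blocks in the base are idle. Then the first and the last block are the only ones there, and we \emph{trim} the route as follows.

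If these two blocks coincide, the route has at most one step, which is a list step. We set it aside, and the rewriting \emph{ends}. Otherwise, we set aside the two blocks and the two vertical steps adjacent to them. What remains is a route whose base is one layer higher. In both cases we set aside at most four steps, and each is an edge of $H^*$ or a loop.

\paragraph{Rewriting.}
Before each iteration, we trim as long as possible. If the rewriting has not ended, the base now contains a block that is not idle. We then rewrite all blocks at once. Consider a block in layer $i$.
\begin{description}
\item[(R1)] If the block is a short valley, we replace it and its two vertical steps by one inbox step in layer $i+1$, of the same total weight. Step~\ref{st:val} sends this arc. For a block with a single position $(x,i)$, it uses the entry $(x,0)$.
\item[(R2)] Otherwise, in each maximal sequence of consecutive list steps, we merge the first step with the second, the third with the fourth, and so on, deleting the middle positions. Every step of the block is now a candidate $(x,y,w)$ of Step~\ref{st:cand}. If it is not rejected, we replace it by a list step of weight at most $w$. If it is rejected, we replace it by
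\[
(x,i),\quad(p(x),i+1),\quad(p'(y),i+1),\quad(y,i),
\]
using the two pivots and the arc of Step~\ref{st:rej}.
\end{description}

These replacements do not interfere with each other. The two positions surrounding a valley each have a neighbor in the layer below. Hence they lie neither in a valley nor between two list steps, and they are not deleted. Also, the first and last positions of the route are not deleted, and pivots are never forgotten. So the result is a route for the state after the iteration.

We first bound the weight.

\begin{claim}\label{clm:weight}
The steps that are set aside have total weight at most $7^{L-q}\ell$.
\end{claim}

\begin{proof}
We assign a \emph{cost} to a step of weight $w$. It is $7^{L-i}w$ for a list or inbox step in layer $i$. It is $7^{L-i-1}w$ for a vertical step between layers $i$ and $i+1$. It is $w$ once the step has been set aside. The initial total cost is $7^{L-q}\ell$, and we check that the total never increases.

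Trimming and (R1) keep the weights and do not increase any coefficient. Merging two list steps keeps the cost. Replacing a candidate by a list step does not increase it. Finally, a rejected candidate of weight $w$ in layer $i$ becomes three steps, each with coefficient $7^{L-i-1}$. By~\eqref{eq:rej}, their total weight is
\[
r(x)+\bigl(r(x)+w+r'(y)\bigr)+r'(y)\le7w.\qedhere
\]
\end{proof}

Next we bound the number of iterations. The \emph{size} of a block is its number of positions plus its number of inbox steps. Let $Z_i$ be the total size of the blocks in layer $i$, so $Z_i=0$ below the base.

\begin{claim}\label{clm:shrink}
Let $Z_i$ and $Z_i'$ be the values just before and just after applying (R1) and (R2) in one iteration. Then $Z_i'\le\frac89Z_i+4Z_{i-1}$ for every $i$.
\end{claim}

\begin{proof}
The \emph{loss} of a block is the number of its positions and inbox steps that the rewriting removes. We first show that a block that is not idle loses at least a fifth of its size.

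A short valley loses everything. Any other block that is not idle is not short. Let it have $a$ positions and $c$ inbox steps, and let $\lambda$ be its loss. All $c$ inbox steps are removed. The $a-1-c$ list steps form at most $c+1$ maximal sequences, each of which leaves at most one step unmerged. So at least
\[
\frac{(a-1-c)-(c+1)}2=\frac{a-2}2-c
\]
positions are deleted. Hence $\lambda\ge c$ and $\lambda\ge(a-2)/2$. As the block is not short, $c\ge1$ or $a\ge3$, and so the integer $\lambda$ is at least $1$. Therefore $a+c\le(2\lambda+2)+\lambda\le5\lambda$.

Layer $i$ gains positions and inbox steps only from blocks in layer $i-1$. A block with $a$ positions contributes $1$ under (R1) and at most $3(a-1)$ under (R2). So the total gain is at most $3Z_{i-1}$.

Suppose that layer $i$ is above the base. An idle block in this layer is not at an end of the route and is not a valley, so it is adjacent to a position in layer $i-1$. Each such position has two neighbors, and an idle block has size at most two. Thus the idle blocks have total size at most $4Z_{i-1}$, and
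\[
Z_i'\le Z_i-\tfrac15\left(Z_i-4Z_{i-1}\right)+3Z_{i-1}\le\tfrac45Z_i+4Z_{i-1}.
\]

Suppose that layer $i$ is the base, and let $\Lambda$ be its total loss. There are at most two idle blocks, so $Z_i\le5\Lambda+4$. Because we have trimmed, some block is not idle, so $\Lambda\ge1$. Hence $Z_i\le9\Lambda$. The base gains nothing, and so $Z_i'\le\frac89Z_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pipe}]
The bounds on rounds, memory, and $|H^*|$ are in Claim~\ref{clm:complexity}. Consider the potential
\[
\Psi=\sum_{i=q}^{L-1}72^{-(i-q)}Z_i .
\]
Initially, $\Psi\le2\cdot2^qh+1\le3h\cdot2^L$. Trimming does not increase $\Psi$. By Claim~\ref{clm:shrink}, each iteration multiplies it by at most $\frac89+\frac4{72}=\frac{17}{18}$. If the rewriting has not ended after $T$ iterations, then
\[
\Psi<3h\cdot2^L\cdot e^{-T/18}\le72^{-L}.
\]
This is impossible, as every route has $\Psi\ge72^{-L}$. So the rewriting ends. The steps set aside form a walk from $u$ to $v$ in $H^*$, after loops are dropped. We trim at most once per layer, so this walk has at most $4(L-q)$ edges. Claim~\ref{clm:weight} bounds its weight.
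\end{proof}

\section{Distance Approximation With Linear Memory}

We now combine the two building blocks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_0=G$. Apply Lemma~\ref{lem:low} for $i=0,\dots,q-1$, and then apply Lemma~\ref{lem:pipe} to $G_q$. The output is $H=H_0\cup\dots\cup H_{q-1}\cup H^*$.

\paragraph{Rounds and memory.}
For $i<q$, the values $\log b_i\in\Theta(\log s_i)$ grow geometrically and are $O(\log T)$. So the first $q$ layers take $O(\log T)$ rounds in total, and $q\in O(\log\log T)$. The overall round complexity is $O(T)\subseteq O(\log h+\log k)$. Since $\sum_in_ib_i\in O(M)$, each $G_i$ has $O(m+M)$ edges and $H$ has $O(M)$ edges.

\paragraph{Hops and stretch.}
Take a path in $G$ with at most $h$ edges and weight $\ell$. Apply Lemma~\ref{lem:low} to it, then to the part of the result that lies in $G_1$, and so on. If a part in $G_q$ remains, it has at most $2^qh$ edges, and we apply Lemma~\ref{lem:pipe} to it. We obtain a walk in $H$ with at most $3q+4(L-q)\le4L$ edges and weight at most $11^q\,7^{L-q}\ell$.

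By~\eqref{eq:L}, we can take $\beta=4L\in O(\log k)$. Since $\log_{1.48}7<4.97$, we also have $7^L\in O(k^{4.97})$. It remains to bound $(11/7)^q$ when $q>0$. In that case $b_0<(CT)^{100}$, so $n^{1/k}\le\poly(\log n)$ and $k\in\Omega(\log n/\log\log n)$. Then $(11/7)^q\le\poly(\log\log n)\subseteq O(k^{0.03})$. Thus the stretch is $O(k^5)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sssp}]
Set $k=\log_{m/n}n$, so that $n^{1+1/k}\in O(m+n)$. Apply Theorem~\ref{thm:main} with $h=\max\{2,D\}$, and run $\beta$ steps of Bellman--Ford on $H$ from the source. This gives an $\alpha$-approximation, where $\alpha\in O(k^5)$. In a connected graph, twice the largest estimate is a $2\alpha$-approximation of the diameter.

If the graph is unweighted and $D$ is unknown, start with $h=\lceil k\rceil$ and square $h$ after each attempt. Stop when every finite estimate is at most $h$ and no edge joins a node with a finite estimate to a node with an infinite one. At that point the whole component of the source is within $h$ hops of it, so the estimates are $\alpha$-approximations. The test succeeds as soon as $h\ge\alpha D$. The round complexities of the attempts grow geometrically, so their sum is $O(\log D+\log k)$.
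\end{proof}

\section{Near-Exact Hopsets From Lists}\label{sec:hopset}

For the rest of the paper, fix the constants $\eps$ and $\rho$ of Theorem~\ref{thm:eps}. All lists have capacity $b=\lceil n^\eta\rceil$, where $\eta=\min\{\rho,\gamma\}/4$. An \emph{$h$-hop list computation} takes an undirected graph with at most $n$ nodes and $nb$ edges, and returns lists that cover all of its walks with at most $h$ edges.

\begin{lemma}[Hopsets from lists]\label{lem:hopset}
With $O(1)$ $h$-hop list computations, and $O(1)$ further deterministic rounds with $O((m+n)n^\rho)$ memory, we can compute a set $H$ of $O(nb)$ edges such that
\[
d_G(u,v)\le d^{(\beta)}_{G\cup H}(u,v)\le(1+\eps)\,d_G^{(h)}(u,v)
\]
for all $u$ and $v$, where $\beta\in O(1)$.
\end{lemma}

The invariant in the proof says that a short walk reaches either the target or the next layer. It comes from the analysis of Thorup--Zwick hopsets by Huang and Pettie~\cite{HP19} and by Elkin and Neiman~\cite{EN19}.

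\subsection{Algorithm Description}

Let $K=\lfloor2/\eta\rfloor+1$ and $g=\lceil4K/\eps\rceil$. Define the constants
\[
\beta_0=0,\qquad B_i=(2g+2)(\beta_i+1),\qquad\beta_{i+1}=2B_i+1.
\]
Start with $A_0=V$ and $H_0=\emptyset$. For $i=0,\dots,K-1$, do the following.
\begin{enumerate}
\item Apply Lemma~\ref{lem:lists}(b) to $G\cup H_i$ with the set $A_i$ and hop bound $B_i$. This gives a list $N_i(x)$ at every node $x\in V$.
\item Let $F_i$ be the undirected graph on $A_i$ formed by the entries of $N_i(x)$ for $x\in A_i$. Run an $h$-hop list computation on $F_i$. This gives a list $L_i(x)$ at every $x\in A_i$.
\item Let $H_{i+1}$ be $H_i$ together with the entries of the lists $L_i(x)$. Let $A_{i+1}\subseteq A_i$ be a hitting set of the full lists $L_i(x)$.
\end{enumerate}

By Lemma~\ref{lem:hit}, $|A_{i+1}|\le|A_i|\,n^{-\eta/2}$, so $A_K$ is empty. Each $H_i$ has $O(nb)$ edges. Apart from the list computations, the algorithm takes $O(1)$ rounds and $O((m+nb)b)\subseteq O((m+n)n^\rho)$ memory.

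\subsection{Correctness}

\begin{claim}\label{clm:chain}
Consider a walk in $G\cup H_i$ that starts at $p_1$, passes through $p_2,\dots,p_{r-1}$, and ends at $p_r$, where $r\le h$ and all $p_a$ lie in $A_i$. If there are at most $B_i$ edges between $p_a$ and $p_{a+1}$ for each $a$, then $L_i(p_1)$ covers the walk.
\end{claim}

\begin{proof}
Let $\omega_a$ be the weight between $p_a$ and $p_{a+1}$, and let $\omega$ be the total weight. The list $N_i(p_a)$ covers $(p_{a+1},\omega_a)$. If it contains $p_{a+1}$ with weight at most $\omega_a$ for every $a$, then $F_i$ has a walk from $p_1$ to $p_r$ with fewer than $h$ edges and weight at most $\omega$, and $L_i(p_1)$ covers it.

Otherwise, let $a$ be the first index for which this fails. Then $N_i(p_a)$ is full with weights at most $\omega_a$. So $F_i$ has walks from $p_1$ to $b$ distinct nodes, each with fewer than $h$ edges and weight at most $\omega$. The claim follows from (L2).
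\end{proof}

\begin{claim}\label{clm:dichotomy}
Let $0\le i\le K$, and let $P$ be a path in $G$ from $u$ to $v$ with at most $h$ edges and weight $\ell$. Then $G\cup H_i$ has a walk from $u$, with at most $\beta_i$ edges and weight at most $(1+4i/g)\ell$, that ends at $v$ or at a node of $A_i$.
\end{claim}

\begin{proof}
For $i=0$, the empty walk ends in $A_0=V$. Assume the claim for some $i<K$, and write $\sigma=1+4i/g\le2$. Call a subpath of $P$ \emph{good} if its endpoints are joined in $G\cup H_i$ by a walk with at most $\beta_i$ edges and at most $\sigma$ times its weight.

Repeatedly cut off from $P$ its shortest prefix that is not good, and call these prefixes \emph{segments}. When no such prefix exists, the remainder is good. Each segment is a good subpath followed by one edge, so it can be crossed with $\beta_i+1$ edges and stretch $\sigma$. Since a segment is not good, the induction hypothesis gives a walk from its first node to $A_i$, with at most $\beta_i$ edges and at most twice its weight.

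If there are fewer than $g$ segments, we cross all of them and the remainder with at most $g(\beta_i+1)\le\beta_{i+1}$ edges, and we are done. Otherwise, divide the segments into consecutive groups of $g$, leaving fewer than $g$ at the end. In the $a$th group, let $x_a$ be the first node of a lightest segment, and let $p_a\in A_i$ be the node that it reaches. A detour from $x_a$ to $p_a$ and back has at most $4/g$ times the weight of the group.

Cross $P$ segment by segment, taking these detours. The resulting walk has weight at most $(\sigma+4/g)\ell$. The nodes $p_1,\dots,p_r$ split it into pieces. Each piece consists of fewer than $2g$ segments and at most two further parts, each a half of a detour or the remainder. So each piece has at most $B_i$ edges.

By Claim~\ref{clm:chain}, $L_i(p_1)$ covers the part of the walk from $p_1$ to $p_r$, whose weight we call $\omega$. If the list contains $p_r$ with weight at most $\omega$, we replace that part by this entry and reach $v$ with at most $2B_i+1$ edges. Otherwise, the list is full with weights at most $\omega$, so it contains a node of $A_{i+1}$. We follow the first piece to $p_1$ and then take that entry. In both cases the weight is at most $(\sigma+4/g)\ell$.
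\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hopset}]
Take $H=H_K$ and $\beta=\beta_K$. Apply Claim~\ref{clm:dichotomy} with $i=K$, and recall that $A_K=\emptyset$ and $4K/g\le\eps$.
\end{proof}

\section{Near-Exact Distances in Three Models}\label{sec:models}

\subsection{Lists in Heterogeneous MPC}

\begin{lemma}\label{lem:hetlists}
Let $F$ be an undirected graph with at most $n$ nodes, at most $nb$ edges, and polynomially bounded positive integer weights. Lists that cover all walks in $F$ can be computed w.h.p.\ in $O(\log\log n)$ rounds of heterogeneous MPC with $\tilde O(nb^2)$ memory.
\end{lemma}

Steps 2 and 3 of the proof are the hopset argument of Bui et al.~\cite[Section~4]{BCCDL24}, with $b$ in place of $\sqrt n$.

\begin{proof}
We keep only the lightest of any parallel edges. Let $R(x)$ be the distance from $x$ to its $b$th nearest node in $F$, counting $x$ itself. Let $R(x)=\infty$ if the component of $x$ has fewer than $b$ nodes. So fewer than $b$ nodes are at distance less than $R(x)$ from $x$.

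\paragraph{Step 1: Approximate lists.}
Compute an $O(\log n)$-spanner of $F$ by Lemma~\ref{lem:spanner}, and send it to the large machine. This machine applies Lemma~\ref{lem:tz} to the spanner and distributes the resulting graph $Z$. For some $a\in O(\log^2n)$, we have $d_F\le d_Z^{(2)}\le a\cdot d_F$. Apply Lemma~\ref{lem:lists}(a) to $Z$ with $h=2$, and call the lists $\tilde L(x)$. All of this takes $O(1)$ rounds.

If $d_F(x,y)<R(x)/a$, then $\tilde L(x)$ covers $(y,w)$ for some $w<R(x)$. It cannot be full with weights at most $w$, so it contains $y$.

\paragraph{Step 2: Exact shortcuts.}
For each $x$, gather on one machine the $b$ lightest edges of $F$ at every node of $\tilde L(x)$. These are at most $b^2\le S$ edges. Compute the distances from $x$ in this subgraph. Add an arc from $x$ to each reachable node of $\tilde L(x)$, with the computed distance as its weight.

If $d_F(x,y)<R(x)/a$, then the arc to $y$ has weight exactly $d_F(x,y)$. Indeed, every node of a shortest $x$--$y$ path is in $\tilde L(x)$. Every edge $\{z,z'\}$ of this path, with $z$ closer to $x$, has been gathered. Otherwise $z$ would have $b$ neighbors within distance $d_F(x,z')<R(x)$ of $x$.

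\paragraph{Step 3: Few hops suffice.}
Let $y$ be a node in the component of $x$ with $d_F(x,y)\le R(x)$, and let $z$ lie on a shortest $x$--$y$ path. By the triangle inequality,
\[
R(z)\ge R(x)-d_F(x,z)\ge d_F(z,y).
\]
From $z$, take the shortcut to the last node of the path at distance less than $R(z)/a$. Unless that node is $y$, also take the next edge of the path. These two arcs either reach $y$ or reduce the remaining distance by a factor $1-1/a$. The weights are polynomially bounded integers, so we reach $y$ with $O(a\log n)$ arcs of total weight $d_F(x,y)$.

\paragraph{Step 4: Exact lists.}
Apply Lemma~\ref{lem:lists}(a) to $F$ with the shortcuts, with hop bound $O(\log^3n)$. This takes $O(\log\log n)$ rounds. By Step~3, the list of $x$ covers $(y,d_F(x,y))$ for every reachable $y$ with $d_F(x,y)\le R(x)$. If $R(x)$ is finite, then by (L2) the list is full with weights at most $R(x)$. So it also covers all walks to more distant nodes.
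\end{proof}

\subsection{SSSP Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
We compute the set $H$ of Lemma~\ref{lem:hopset}. A query is then answered by $\beta\in O(1)$ steps of Bellman--Ford on $G\cup H$. It remains to implement the list computations.

In sublinear MPC, take $h=D$ and use Lemma~\ref{lem:lists}(a). In heterogeneous MPC, take $h=n$ and use Lemma~\ref{lem:hetlists}.

In AMPC, take $h=n$. For each node, write to the table its lightest edges to $b$ distinct neighbors, or to all neighbors if it has fewer. In the next round, run Dijkstra's algorithm from every node $x$ on these edges, and stop when $b$ nodes are settled. The settled nodes form the list of $x$. Each search reads at most $b^2\le S$ edges, and all searches together read at most $nb^2$. The list covers every walk that uses only written edges. If a walk first uses an unwritten edge at a node $z$, we can either exchange it for a written parallel edge that is no heavier, or apply (L2) to the $b$ written edges of $z$. So the list covers all walks.

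In each model, the list computations use $\tilde O(nb^2)\subseteq O(n^{1+\rho})$ memory.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:het}]
By Lemma~\ref{lem:spanner} with $t=\lceil2/\gamma\rceil$, compute an $O(1/\gamma)$-spanner with $\tilde O(n^{1+\gamma/2})$ edges. Apply Theorem~\ref{thm:eps} to the spanner with $\eps=1$ and $\rho=\gamma/2$.
\end{proof}

\section{Discussion}

We have shown that distances can be approximated in $O(\log D+\log\log_{m/n}n)$ rounds with linear total memory. Several questions remain.

The main one concerns the approximation factor. On sparse graphs with linear memory, our factor is $O(\log^5n)$, and we reach $1+\eps$ only with an extra factor $n^\rho$ in memory. We have not tried to optimize the exponent $5$. It would be interesting to know whether Theorem~\ref{thm:main} holds with stretch $O(k)$, which is the best possible for its size under the Erd\H{o}s girth conjecture.

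Our optimality statement is conditional, and it applies only for $D\ge\log^{1+\Omega(1)}n$. We do not claim that the additive $\log\log_{m/n}n$ term is necessary for smaller $D$.

Finally, in the heterogeneous model we do not know whether additional total memory allows $o(\log\log n)$ rounds. In the Congested Clique, where every machine is large, a constant approximation takes $O(\log\log\log n)$ rounds~\cite{BCCDL24}.

\begin{thebibliography}{99}

\bibitem{ASSWZ18} A.~Andoni, Z.~Song, C.~Stein, Z.~Wang, and P.~Zhong. Parallel graph connectivity in log diameter rounds. In \emph{FOCS}, 2018.

\bibitem{ASZ20} A.~Andoni, C.~Stein, and P.~Zhong. Parallel approximate undirected shortest paths via low hop emulators. In \emph{STOC}, 2020.

\bibitem{BDELM19} S.~Behnezhad, L.~Dhulipala, H.~Esfandiari, J.~{\L}\k{a}cki, and V.~Mirrokni. Near-optimal massively parallel graph connectivity. In \emph{FOCS}, 2019.

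\bibitem{BDELSM19} S.~Behnezhad, L.~Dhulipala, H.~Esfandiari, J.~{\L}\k{a}cki, W.~Schudy, and V.~Mirrokni. Massively parallel computation via remote memory access. In \emph{SPAA}, 2019.

\bibitem{BDELMS20} S.~Behnezhad, L.~Dhulipala, H.~Esfandiari, J.~{\L}\k{a}cki, V.~Mirrokni, and W.~Schudy. Parallel graph algorithms in constant adaptive rounds: Theory meets practice. \emph{Proc.\ VLDB Endowment}, 2020. arXiv:2009.11552.

\bibitem{BR94} M.~Bellare and J.~Rompel. Randomness-efficient oblivious sampling. In \emph{FOCS}, 1994.

\bibitem{BDGMN21} A.~S. Biswas, M.~Dory, M.~Ghaffari, S.~Mitrovi\'c, and Y.~Nazari. Massively parallel algorithms for distance approximation and spanners. In \emph{SPAA}, 2021.

\bibitem{BCCDL24} H.~D. Bui, S.~Chandra, Y.-J. Chang, M.~Dory, and D.~Leitersdorf. Improved all-pairs approximate shortest paths in congested clique. In \emph{PODC}, 2024. Section numbers refer to the full version.

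\bibitem{CDKL21} K.~Censor-Hillel, M.~Dory, J.~H. Korhonen, and D.~Leitersdorf. Fast approximate shortest paths in the congested clique. \emph{Distributed Computing}, 2021.

\bibitem{CPS20} K.~Censor-Hillel, M.~Parter, and G.~Schwartzman. Derandomizing local distributed algorithms under bandwidth restrictions. \emph{Distributed Computing}, 2020.

\bibitem{CQ26} Y.-J. Chang and S.~Quek. Improved massively parallel shortest path computation. arXiv:2610.16787, 2026.

\bibitem{CC22} S.~Coy and A.~Czumaj. Deterministic massively parallel connectivity. In \emph{STOC}, 2022.

\bibitem{DN19} M.~Dinitz and Y.~Nazari. Massively parallel approximate distance sketches. In \emph{OPODIS}, 2019.

\bibitem{DFKL21} M.~Dory, O.~Fischer, S.~Khoury, and D.~Leitersdorf. Constant-round spanners and shortest paths in congested clique and MPC. In \emph{PODC}, 2021.

\bibitem{DM24} M.~Dory and S.~Matar. Massively parallel algorithms for approximate shortest paths. In \emph{SPAA}, 2024.

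\bibitem{EN19} M.~Elkin and O.~Neiman. Linear-size hopsets with small hopbound, and constant-hopbound hopsets in RNC. In \emph{SPAA}, 2019.

\bibitem{FHO22} O.~Fischer, A.~Horowitz, and R.~Oshman. Massively parallel computation in a heterogeneous regime. In \emph{PODC}, 2022.

\bibitem{GSZ11} M.~T. Goodrich, N.~Sitchinava, and Q.~Zhang. Sorting, searching, and simulation in the MapReduce framework. In \emph{ISAAC}, 2011.

\bibitem{HP19} S.-E. Huang and S.~Pettie. Thorup--Zwick emulators are universally optimal hopsets. \emph{Information Processing Letters}, 2019.

\bibitem{KSV10} H.~Karloff, S.~Suri, and S.~Vassilvitskii. A model of computation for MapReduce. In \emph{SODA}, 2010.

\bibitem{TZ05} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{Journal of the ACM}, 2005.

\end{thebibliography}

\end{document}
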